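\documentclass[12pt]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\l}{\lambda}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\fa}{\mathfrak a}
\newcommand{\acs}{\mathfrak a_{\C}^*}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Bounded hypergeometric functions]{Growth and boundedness of the hypergeometric functions associated with root systems, for arbitrary complex multiplicities}
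\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 33C67; secondary: 43A90, 20C08}
\keywords{Hypergeometric functions, Helgason--Johnson theorem, Harish-Chandra series, complex multiplicities, divided differences}

\begin{abstract}
The bounded Heckman--Opdam hypergeometric functions $\varphi_\l$ are characterized for every root system and every complex multiplicity function for which they are defined. This removes the positivity hypothesis from the Helgason--Johnson theorem of Narayanan, Pasquale and Pusti. The characterization follows from a two-sided estimate for the local supremum of $|\varphi_\l|$, valid for all $\l\in\acs$ and up to the walls. It is expressed by explicit polynomials built from the zeros and poles of the $c$-function. The criterion is evaluated in closed form for all complex multiplicities on the simply laced root systems, for multiplicities whose real parts have a common sign, and in type $BC$ whenever the middle multiplicity has negative real part.
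\end{abstract}

\maketitle

\section*{Introduction}

Let $\Sigma$ be a root system in the dual of a Euclidean space $\fa$, with Weyl group $W$, and let $m$ be a multiplicity function on $\Sigma$. Heckman and Opdam \cite{HO,HS,O1} attached to these data a family of $W$-invariant analytic functions $\varphi_\l$, $\l\in\acs$, which for special $m$ are the spherical functions of the Riemannian symmetric spaces of the noncompact type. Their construction works for all complex $m$ outside a locally finite union of hyperplanes. Such $m$ are called regular.

Helgason and Johnson \cite{HJ} proved that a spherical function $\varphi_\l$ is bounded exactly when $\Re\l$ lies in the convex hull $C(\rho)$ of $W\rho$. After partial results of R\"osler \cite{Ro}, Narayanan, Pasquale and Pusti \cite[Theorem 4.2]{NPP} extended this to all positive $m$. Narayanan and Pasquale \cite{NP} then treated the standard multiplicities of type $BC$, which may be negative on the long roots, and Brennecken \cite{Br} treated the nonsymmetric functions for positive $m$. These results rest on positivity properties of $\varphi_\l$, which for $m\geq0$ are now explained by an integral formula \cite{MS,La}. For certain real multiplicities that are not positive, the tempered spectrum and the square integrable $\varphi_\l$ were found by residue calculus by Opdam \cite{O2} and by Honda, Oda and Shimeno \cite{HOS}.

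For general $m$ there is no positivity. Moreover, the $c$-function can vanish at the dominant point of $W\l$, so that the growth of $\varphi_\l$ is decided at other points of the orbit. At such points zeros and poles of the $c$-function may meet, and several Harish-Chandra series may contribute to the same exponential.

Our main result, Theorem \ref{thm:main}, characterizes the bounded $\varphi_\l$ for all $\Sigma$, all regular complex $m$ and all $\l$. To $\mu\in\acs$ we attach a homogeneous polynomial $p_\mu$ on $\fa$. One lists, in a prescribed order, the polar and the zero hyperplanes of the gamma factors of the $c$-function which pass through $\mu$. Starting from the constant $1$, one integrates along the corresponding root for each pole and differentiates along it for each zero (Definition \ref{def:p}). Let $\omega_1,\dots,\omega_l$ be the basis of $\fa$ dual to the simple roots. Then \emph{$\varphi_\l$ is bounded if and only if, for every $j$ and every $\mu\in W\l$,}
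\[
p_\mu=0\ \text{ when }\ \Re(\mu-\rho)(\omega_j)>0,\qquad
\partial_{\omega_j}p_\mu=0\ \text{ when }\ \Re(\mu-\rho)(\omega_j)=0 .
\]
The paper also contains the following results.
\begin{enumerate}
\item A series expansion of $\varphi_\l$ for all $\l$ and $m$, whose polynomial coefficients are derivatives of the $p_\mu$ (Theorem \ref{thm:series}).
\item The exact order of growth of the supremum of $|\varphi_\l|$ over balls of fixed radius, on the whole closed Weyl chamber (Theorem \ref{thm:growth}).
\item If all $\Re m_\a>0$, then $\varphi_\l$ is bounded exactly for $\Re\l\in C(\Re\rho)$. If all $\Re m_\a<0$, the only bounded $\varphi_\l$ is the constant $1$. With the imaginary case, this settles the simply laced systems (Corollary \ref{cor:signs}).
\item For every regular $m$, a description of the bounded parameters by finitely many linear conditions (Corollary \ref{cor:shape}).
\item A counting criterion in type $BC$ when the middle multiplicity has negative real part, the other two being arbitrary (Theorem \ref{thm:BC}).
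\end{enumerate}
In the remaining cases, for instance for $F_4$ and $G_2$ with multiplicities of opposite signs, Theorem \ref{thm:main} decides boundedness by a finite computation, but we do not tabulate the outcome.

As in \cite{NPP}, we reach a given $\l$ as a limit of generic parameters. The new step is to regard the sum of the Harish-Chandra series as an operator on functions of the spectral parameter, and to expand it in products of divided differences \cite{BGG}. The residue and vanishing conditions that we impose on such operators, and the division argument, are modelled on Kostant and Kumar \cite{KK} and on Ginzburg, Kapranov and Vasserot \cite{GKV}. The folding of paths is borrowed from the gallery model \cite{GL}. The integration operators appear in \cite{PS}, and products of roots acting on coinvariants detect weights of Cherednik algebra modules in \cite{OY}. The principle that the exponents control the growth up to the walls goes back to Harish-Chandra and to Casselman and Mili\v ci\'c \cite{CM}. We prove directly the two-sided form that we need.

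\section{Notation and preliminaries}

We follow the notation of \cite{NPP}, with $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The root system $\Sigma$ spans $\fa^*$ and may be nonreduced. We denote by $\Sigma_0$ the set of indivisible roots, by $\Sigma^+$ and $\Sigma_0^+$ the positive roots in $\Sigma$ and $\Sigma_0$, and by $\Pi=\{\a_1,\dots,\a_l\}$ the simple roots. Define $\omega_j\in\fa$ by $\a_i(\omega_j)=\delta_{ij}$. The open positive chambers are $\fa^+$ and $(\fa^*)^+$, and the elements of $\overline{(\fa^*)^+}$ are called dominant. Put
\[
\l_\a=\langle\l,\a\rangle/\langle\a,\a\rangle,\qquad r_\a\l=\l-2\l_\a\a .
\]
Let $h_\a\in\fa$ be given by $\l(h_\a)=\l_\a$, and write $\partial_\a$ for the derivative along $h_\a$. The stabilizer $W_\l$ of $\l\in\acs$ is generated by the $r_\a$ with $\l_\a=0$. For $J\subset\Pi$, let $\Sigma_J$ be the set of roots in the span of $J$, and $W_J$ its Weyl group. We write $f\asymp g$ if $C^{-1}g\leq f\leq Cg$ for a constant $C>0$.

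We write $\mu\equiv\nu$ if $\nu-\mu\in2\Z\Pi$, and $\mu\preceq\nu$ if $\nu-\mu\in2\N_0\Pi$. For $\a\in\Sigma_0$ we have $r_\a\mu\equiv\mu$ if and only if $\mu_\a\in\Z$. If $\kappa\equiv0$, then $\kappa_\a$ is an integer, which is even when $2\a\in\Sigma$. For $x\in\fa_\C$ set
\[
q(x)=(e^{-2\a_1(x)},\dots,e^{-2\a_l(x)}),\qquad \tau(x)=\min_j\Re\a_j(x).
\]
For $\kappa\succeq0$, let $q^\kappa$ be the monomial with $q(x)^\kappa=e^{-\kappa(x)}$.

Let $\mathcal M$ be the space of $W$-invariant functions $m:\Sigma\to\C$, with $m_\a=0$ for $\a\notin\Sigma$, and let $\rho=\frac12\sum_{\a\in\Sigma^+}m_\a\a$.

\subsection{The $c$-function}
Without its normalizing constant, Harish-Chandra's $c$-function is
\begin{equation}\label{eq:c}
\tilde c(m;\l)=\prod_{\a\in\Sigma_0^+}
\frac{2^{-\l_\a}\,\Gamma(\l_\a)}
{\Gamma\big(\frac{\l_\a}2+\frac{m_\a}4+\frac12\big)\,\Gamma\big(\frac{\l_\a}2+\frac{m_\a}4+\frac{m_{2\a}}2\big)} .
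\end{equation}
For $\a\in\Sigma_0$ and $n\in\Z$ put
\[
k_{\a,n}=\tfrac12m_\a+m_{2\a}\quad(n\text{ even}),\qquad k_{\a,n}=\tfrac12m_\a\quad(n\text{ odd}).
\]
Then $\rho_\a=k_{\a,0}$ for $\a\in\Pi$. We call a pair $(\a,n)\in\Sigma_0^+\times\N_0$ a \emph{pole of $\mu$} if $\mu_\a+n=0$, and a \emph{zero of $\mu$} if $\mu_\a+n+k_{\a,n}=0$. Each $\mu$ has finitely many poles and zeros. A pair which is both is counted once as a pole and once as a zero. For $z\in\acs$ and $\e\in\C$ define
\[
Z_\mu(z)=\prod_{(\a,n)\text{ zero of }\mu}(z_\a+\e),\qquad
\ell_\mu(z)=Z_\mu(z)\prod_{(\a,n)\text{ pole of }\mu}z_\a^{-1}.
\]
Let $m^\e$ be obtained by adding $2\e$ to $m_\a$ for all $\a\in\Sigma_0$. By \eqref{eq:c},
\begin{equation}\label{eq:unit}
\tilde c(m^\e;\mu+z)/\ell_\mu(z)\quad\text{is holomorphic and nonzero at }(z,\e)=(0,0).
\end{equation}
The variable $\e$ serves to keep the zeros apart from the poles.

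\subsection{The hypergeometric functions}
The hypergeometric system is $D_pf=p(\l)f$, $p\in S(\fa_\C)^W$. For homogeneous $p$, the operator $D_p$ equals $\partial(p)$ plus terms of lower order whose coefficients are polynomials in the functions $(1-e^{-2\a})^{-1}$. We use the following results of Heckman and Opdam. See \cite[\S2]{O1}, \cite[Proposition 4.2.5 and \S4.3]{HS} and \cite[\S6, in particular Lemma 6.5 and Theorem 6.14]{O3}. Their $\tilde c$ differs from \eqref{eq:c} by a nowhere vanishing entire function of $m$.

\begin{Thm}\label{thm:HO}
\textup{(a)} The Harish-Chandra series has the form $\Phi_\l(x)=e^{(\l-\rho)(x)}\,\Xi(m;\l;q(x))$, where $\Xi(m;\l;0)=1$. The function $\Xi$ is holomorphic for $m\in\mathcal M$, $\l\in\acs$, $|q_j|<1$, except for at most simple poles along $\l_\a=n$ with $\a\in\Sigma_0^+$, $n\in\N$.

\textup{(b)} There is a neighborhood $\Omega$ of $0$ in $\fa$ such that
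\[
\psi_\l(x)=\sum_{w\in W}\tilde c(m;w\l)\,\Phi_{w\l}(x)
\]
extends holomorphically to $(m,\l,x)\in\mathcal M\times\acs\times(\fa+i\Omega)$. The extension is $W$-invariant in $\l$ and in $x$, and solves the hypergeometric system.

\textup{(c)} The value $\psi_\l(0)$ depends only on $m$.
\end{Thm}

One calls $m$ \emph{regular} if $\psi_\l(0)\neq0$. This holds for instance if all $\Re m_\a\geq0$; see \cite[\S4]{OS}. For regular $m$ the hypergeometric function is $\varphi_\l=\psi_\l/\psi_\l(0)$. We have $\varphi_\rho\equiv1$, by \cite[Lemma 4.1]{NPP} and analytic continuation in $m$. In Sections \ref{sec:series} and \ref{sec:est} we work with $\psi_\l$, and $m\in\mathcal M$ is arbitrary.

\section{Series expansion for arbitrary multiplicities}\label{sec:series}

We begin with the polynomials $p_\mu$. Fix a ball $U$ around $0$ in $\fa^*$ on which $|\xi_\a|<\frac14$ for all $\a\in\Sigma_0$ and $|\xi(\omega_j)|<1$ for all $j$. The \emph{wall} of a pole $(\a,n)$ is the hyperplane $\{\xi\in\fa^*:\xi_\a=n\}$. The wall of a zero $(\a,n)$ is $\{\xi\in\fa^*:\xi_\a=n+\frac14\}$.

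A continuous path $\g:[0,\infty)\to\fa^*$ with finitely many linear pieces is \emph{admissible for $\mu$} if it has the following properties.
\begin{itemize}
\item It starts in $U$, its velocities are dominant, and the last one lies in $(\fa^*)^+$.
\item It meets the wall of each pole and each zero of $\mu$ at exactly one time, and this time is positive.
\item At the time of a pole it meets no other of these walls.
\end{itemize}
For example, $\g(t)=\xi^0+t\xi$ is admissible if $\xi\in(\fa^*)^+$ and $\xi^0$ is a generic point of $U\cap-(\fa^*)^+$. Define
\[
I_\a p(x)=\int_0^{2\a(x)}p(x-th_\a)\,dt,\qquad
\Delta_\a f(z)=\frac{f(z)-f(r_\a z)}{z_\a}.
\]

\begin{Def}\label{def:p}
Number the poles and zeros of $\mu$ from $1$ to $N$, in the order in which an admissible path meets their walls. If the $i$-th is a pole with root $\a$, put $O_i=I_\a$ and $A_i=\Delta_\a$. If it is a zero with root $\a$, put $O_i=\partial_\a$ and let $A_i$ be multiplication by $z_\a+\e$. Set
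\[
p_\mu=O_N\cdots O_2O_1(1),\qquad \cD_\mu=A_1A_2\cdots A_N .
\]
\end{Def}

The polynomial $p_\mu$ is either $0$ or homogeneous, of degree equal to the number of poles minus the number of zeros. An admissible path is chosen arbitrarily for each $\mu$. The effect of this choice is described in Corollary \ref{cor:path}.

On $e^{z(x)}$, the operator $\Delta_\a$ in $z$ acts as $I_\a$ in $x$, and multiplication by $z_\a$ acts as $\partial_\a$. Hence
\begin{equation}\label{eq:dual}
\cD_\mu\big(h(z)e^{z(x)}\big)\big|_{z=0,\,\e=0}=h(\partial)\,p_\mu(x)
\end{equation}
for $h$ holomorphic near $0$. Only finitely many Taylor coefficients of $h$ enter on either side.

Let $\cO$ be the ring of germs at $0$ of holomorphic functions of $(z,\e,q)\in\acs\times\C\times\C^l$. It is a unique factorization domain. We usually suppress $\e$ and $q$. Put $\pi(z)=\prod_{\a\in\Sigma_0^+}z_\a$, and consider operators
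\begin{equation}\label{eq:D}
Df(z)=\sum_{u\in W}g_u(z)f(uz),\qquad g_u\in\cO[1/\pi].
\end{equation}
The next lemma is well known; cf. \cite{KK,GKV}.

\begin{Lemma}\label{lem:res}
The operator \eqref{eq:D} preserves $\cO$ if and only if, along each hyperplane $z_\a=0$, every $g_u$ has at most a simple pole and every $g_u+g_{ur_\a}$ has no pole.
\end{Lemma}
\begin{proof}
The condition is sufficient because $f(uz)=f(ur_\a z)$ when $z_\a=0$. Conversely, let $z^0$ be a small generic point of this hyperplane. Its stabilizer is $\{1,r_\a\}$. Take a polynomial $f$ which agrees to high order at $uz^0$ with $1$, or with $z\mapsto z_{u\a}$, and which vanishes to high order at the other points of $Wz^0$. Restricting $Df$ to the line $z^0+t\a$ shows that $g_u+g_{ur_\a}$ and $t(g_u-g_{ur_\a})$ are regular at $t=0$.
\end{proof}

The operator $\cD_\mu$ has the form \eqref{eq:D} and preserves $\cO$. The following proposition shows that its coefficients contain the zeros of the $c$-function at every point of $W\mu$, although only those at $\mu$ were used to define it.

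\begin{Prop}\label{prop:fold}
The coefficients $g_u$ of $\cD_\mu$ satisfy:
\begin{enumerate}
\item[(a)] $g_u=0$ unless $u\mu\succeq\mu$;
\item[(b)] $g_u\in Z_{u\mu}(uz)\,\C[z,\e][1/\pi]$;
\item[(c)] $g_u=\ell_\mu(uz)$ if $u\mu=\mu$.
\end{enumerate}
\end{Prop}
\begin{proof}
Write $\Delta_\a=z_\a^{-1}-z_\a^{-1}r_\a$ and expand $\cD_\mu$. A term is determined by the poles at which the reflection is chosen. Let $t_1<\dots<t_p$ be their times and $\b_1,\dots,\b_p$ their roots. Put
\[
u=r_{\b_p}\cdots r_{\b_1},\qquad u(t)=r_{\b_i}\cdots r_{\b_1},\qquad v(t)=u\,u(t)^{-1},
\]
where $i$ is the number of $t_j\leq t$. The term contributes to $g_u$. Up to sign, its denominator is a product of forms $z_\a$. Its numerator has one factor $(u(t)z)_\b+\e$ for each zero of $\mu$, where $\b$ is the root and $t$ the time of that zero.

Consider the folded path
\[
\tilde\g(t)=v(t)\big(\mu+\g(t)\big)-u\mu .
\]
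It is continuous, because $r_{\b_i}$ fixes $\mu+\g(t_i)$. It is real, because $v(t)\mu\equiv\mu\equiv u\mu$. It starts at $u\g(0)$, and equals $\g(t)+\mu-u\mu$ for large $t$. Integrating the derivative of $\g-\tilde\g$ gives
\begin{equation}\label{eq:int}
u\mu-\mu+u\g(0)-\g(0)=\int_0^\infty\big(\dot\g(t)-v(t)\dot\g(t)\big)\,dt .
\end{equation}
Since $\dot\g$ is dominant, the integrand is a nonnegative combination of simple roots. Thus the even integer $(u\mu-\mu)(\omega_j)$ exceeds $-2$, which proves (a). If $p\geq1$, the integrand is a positive multiple of $\b_p$ just before $t_p$, so $u\neq1$. Therefore $g_1=\ell_\mu$.

We prove (b) for each term. Let $(\a,n)$ be a zero of $u\mu$. The function $\tilde\g(t)_\a$ starts below $\frac14$ and tends to $+\infty$. Let $t$ be the first time at which it equals $n+\frac14$. Let $v$ be the value of $v(\cdot)$ just before $t$, and put
\[
\b=v^{-1}\a,\qquad n'=n+(u\mu-v\mu)_\a .
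\]
Then $n'\in\Z$, and $n'-n$ is even if $2\a\in\Sigma$. So $k_{\b,n'}=k_{\a,n}$, and
\[
\mu_\b+n'+k_{\b,n'}=(u\mu)_\a+n+k_{\a,n}=0,\qquad \g(t)_\b=n'+\tfrac14 .
\]
Just before $t$ the function $\tilde\g_\a$ increases strictly, hence so does $\g_\b$. Thus $\b$ is positive. Since $\g(t)_\b\geq\g(0)_\b>-\frac14$, we also have $n'\geq0$. So $(\b,n')$ is a zero of $\mu$ with time $t$. In particular $t$ is none of the $t_i$, so $v=v(t)$, and the factor belonging to this zero is
\[
(u(t)z)_\b+\e=(uz)_\a+\e .
\]
The pair $(\b,n')$ determines $t$, hence $v$, hence $(\a,n)$. Distinct zeros of $u\mu$ therefore use distinct factors, and (b) follows.

Now let $u\mu=\mu$, and suppose that $g_u$ has a pole along $(uz)_\a=0$ with $\a\in\Sigma_0^+$. By Lemma \ref{lem:res}, the pole is simple and $g_{r_\a u}\neq0$. By (a) we get $r_\a\mu\succeq\mu$, that is, $\mu_\a\in-\N_0$. Together with (b), this gives $g_u=c_u\ell_\mu(uz)$ with a polynomial $c_u$. All $g_u$ are homogeneous in $(z,\e)$ of the same degree, so $c_u$ is constant. If $\mu_\a=0$, then $\ell_\mu(z)$ has a pole along $z_\a=0$ while $\ell_\mu(z)+\ell_\mu(r_\a z)$ has none. Lemma \ref{lem:res} then gives $c_{r_\a u}=c_u$. These reflections generate $W_\mu$, so $c_u=c_1=1$.
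\end{proof}

Fix $\l\in\acs$. Let $\cN_\l$ be the space of operators \eqref{eq:D} which preserve $\cO$ and satisfy
\[
g_u\in Z_{u\l}(uz)\,\cO[1/\pi],\qquad g_{uv}(z)=g_u(vz)\qquad(u\in W,\ v\in W_\l).
\]
The \emph{support} of $D\in\cN_\l$ is $\{u\l:g_u\neq0\}$. For $h\in\cO$ we write $Dh$ for the operator $f\mapsto D(hf)$, which again lies in $\cN_\l$. For $\mu\in W\l$ put
\[
E_\mu f(z)=\frac1{|W_\l|}\sum_{w\l=\mu}(\cD_\mu f)(wz).
\]
By Proposition \ref{prop:fold}, $E_\mu$ belongs to $\cN_\l$, its support consists of points $\succeq\mu$, and its coefficient at $w$ is $\ell_\mu(wz)$ whenever $w\l=\mu$. Formula \eqref{eq:dual} holds with $E_\mu$ in place of $\cD_\mu$.

\begin{Lemma}\label{lem:div}
Let $\mu=w\l$, and let $D\in\cN_\l$. Suppose that every point of the support of $D$ is $\equiv\mu$ and none is $\prec\mu$. Then $g_w(z)=\ell_\mu(wz)h(wz)$ for some $h\in\cO$, and $\mu$ is not in the support of $D-E_\mu h$.
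\end{Lemma}
\begin{proof}
If $g_w$ has a pole along $(wz)_\a=0$ with $\a\in\Sigma_0^+$, then it is simple and $r_\a\mu$ lies in the support, by Lemma \ref{lem:res}. The hypotheses force $\mu_\a\in-\N_0$. Since $Z_\mu$ is coprime to $\pi$, this gives $h$. The relation $g_{wv}(z)=g_w(vz)$ shows that $h$ is the same for all $w$ with $w\l=\mu$.
\end{proof}

\begin{Cor}\label{cor:path}
A change of the admissible path for $\mu$ alters $p_\mu$ by a linear combination of derivatives (of order $\geq0$) of the $p_\nu$ with $\nu\in W\mu$ and $\nu\succ\mu$.
\end{Cor}
\begin{proof}
The difference of the two operators $E_\mu$ is supported on points $\succ\mu$. Repeated use of Lemma \ref{lem:div} writes it as $\sum_{\nu\succ\mu}E_\nu h_\nu$. Apply \eqref{eq:dual} at $q=0$.
\end{proof}

Fix linear coordinates on $\fa$, and denote multi-indices by $\sigma$.

\begin{Thm}\label{thm:series}
Let $m\in\mathcal M$ and $\l\in\acs$. There are functions $H_{\mu,\sigma}$, holomorphic near $0\in\C^l$, with $H_{\mu,0}(0)\neq0$ for every $\mu\in W\l$, such that
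\begin{equation}\label{eq:series}
\psi_\l(x)=\sum_{\mu\in W\l}e^{(\mu-\rho)(x)}\sum_\sigma H_{\mu,\sigma}(q(x))\,\partial^\sigma p_\mu(x)
\end{equation}
whenever $\tau(x)$ is sufficiently large.
\end{Thm}
\begin{proof}
Put $b_u=\tilde c(m^\e;u\l+uz)\,\Xi(m^\e;u\l+uz;q)$. The first factor can have poles only where $(u\l+uz)_\a\in-\N_0$, and the second only where $(u\l+uz)_\a\in\N$, with $\a\in\Sigma_0^+$. So the germ $b_u$ has at most simple poles, along hyperplanes $z_\a=0$ with $\l_\a\in\Z$. By \eqref{eq:unit}, it lies in $Z_{u\l}(uz)\cO[1/\pi]$.

Let $C$ be a class of $W\l$ modulo $\equiv$. Choose $\nu\in\acs$ with $\nu\succeq\mu$ for all $\mu\in C$. Let $D_C$ be the operator \eqref{eq:D} with $g_u=q^{\nu-u\l}b_u$ for $u\l\in C$, and $g_u=0$ otherwise. We claim that $D_C\in\cN_\l$.

Only the cancellation of poles in Lemma \ref{lem:res} has to be checked. Let $\l_\a\in\Z$, so that $ur_\a\l\equiv u\l$. By Theorem \ref{thm:HO}(b), the sum
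\[
\sum_{u\in W}b_u(z,\e,q(x))\,e^{(u\l+uz)(x)}
\]
is holomorphic in $(z,\e)$. Multiply it by $z_\a$ and restrict to a generic point of $z_\a=0$. The result is zero. At such a point, the exponents $u\l+uz$ from different cosets $\{u,ur_\a\}$ are incongruent. The sums over different cosets therefore transform by different characters under the translations $x\mapsto x+\pi i\omega_j$, and so each of them vanishes. This proves the claim.

List the elements of $C$ in an order extending $\prec$, and remove them successively from the support by Lemma \ref{lem:div}. We obtain $D_C=\sum_{\mu\in C}E_\mu h_\mu$ with $h_\mu\in\cO$. We show by induction that
\[
h_\mu=q^{\nu-\mu}H_\mu,\qquad H_\mu\in\cO,\quad H_\mu(0)\neq0 .
\]
Let $\mu=w\l$, and compare the coefficients at $w$. By the inductive hypothesis,
\[
\ell_\mu(wz)\,h_\mu(wz)=q^{\nu-\mu}\Big(b_w+\sum_{\mu'\in C,\ \mu'\prec\mu}q^{\mu-\mu'}a_{\mu'}\Big),\qquad a_{\mu'}\in\cO[1/\pi].
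\]
Neither $\ell_\mu$ nor $\pi$ involves $q$. Hence $q^{\nu-\mu}$ divides $h_\mu$, and the quotient satisfies $H_\mu(z,\e,0)=\tilde c(m^\e;\mu+z)/\ell_\mu(z)$. This is nonzero at the origin by \eqref{eq:unit}.

Finally, apply $D_C$ to $z\mapsto e^{z(x)}$, put $\e=0$ and $q=q(x)$, multiply by $e^{(\nu-\rho)(x)}$ and sum over $C$. The result is $\psi_{\l+z}(x)$. At $z=0$, formula \eqref{eq:dual} gives \eqref{eq:series}, where $H_\mu(z,0,q)=\sum_\sigma H_{\mu,\sigma}(q)z^\sigma$.
\end{proof}

\begin{Ex}\label{ex:dom}
Suppose that $\Re\mu$ is dominant and that $\mu$ has no zeros. Its poles are the pairs $(\a,0)$ with $\mu_\a=0$, so only $u\in W_\mu$ occur in $\cD_\mu$. By Proposition \ref{prop:fold}(c), $\cD_\mu(1/\ell_\mu)=|W_\mu|$. Thus $p_\mu\neq0$, and its degree is the number of $\a\in\Sigma_0^+$ with $\mu_\a=0$. For positive $m$ this accounts for the leading term found in \cite{NPP}.
\end{Ex}

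\begin{Ex}[The rank-one case]
The order of the operations matters. Let $\Sigma=\{\pm\a\}$ and $\mu_\a=-1$. If $m_\a=2$, the zero $(\a,0)$ precedes the pole $(\a,1)$, and $p_\mu=I_\a\partial_\a1=0$. If $m_\a=-2$, the pole precedes the zero $(\a,2)$, and $p_\mu=\partial_\a I_\a1=2$. In the second case $\mu=\rho$ and $p_{-\mu}=0$, in agreement with $\varphi_\rho\equiv1$.
\end{Ex}

\section{Two-sided estimates of the hypergeometric functions}\label{sec:est}

We now show that the terms of \eqref{eq:series} cannot cancel on a whole ball, and that they control $\psi_\l$ near the walls as well. Put
\[
M_\l(x)=\sum_{\mu\in W\l}e^{\Re(\mu-\rho)(x)}\sum_\sigma|\partial^\sigma p_\mu(x)|,\qquad x\in\fa .
\]
By Taylor's formula, $M_\l(x+y)\asymp M_\l(x)$ for $x\in\fa$ and $y$ in a bounded set.

\begin{Thm}\label{thm:growth}
Let $m\in\mathcal M$, $\l\in\acs$ and $r>0$. Then
\[
\sup_{y\in\fa,\ |y|\leq r}|\psi_\l(x+y)|\ \asymp\ M_\l(x),\qquad x\in\overline{\fa^+},
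\]
with constants independent of $x$.
\end{Thm}
\begin{proof}
If all $p_\mu$ vanish, then $\psi_\l=0$ by Theorem \ref{thm:series}. Otherwise $M_\l>0$ everywhere, and we assume this. Let $T_\delta=\{x\in\fa_\C:|\Im\a(x)|<\delta\text{ for all }\a\in\Sigma\}$. Choose $\delta\in(0,1)$ so that $\psi_\l$ is holomorphic on $T_{2\delta}$. By \eqref{eq:series}, there is $R_0>0$ such that
\begin{equation}\label{eq:far}
|\partial^\sigma\psi_\l(x)|\leq C_\sigma M_\l(\Re x)\qquad(x\in T_{2\delta},\ \tau(x)\geq R_0).
\end{equation}

We first prove that, for every $R>0$,
\begin{equation}\label{eq:near}
|\psi_\l(x)|\leq C_RM_\l(\Re x)\qquad(x\in T_\delta,\ \tau(x)\geq-R).
\end{equation}
For large $N$, every homogeneous element of $S(\fa_\C)$ of degree $N$ lies in the ideal generated by the homogeneous invariants of positive degree. So the hypergeometric system expresses the derivatives of $\psi_\l$ of order $N$ through those of lower order. Put $x_0=\sum_j\omega_j$ and $\Psi=(\partial^\sigma\psi_\l)_{|\sigma|<N}$. Then $\partial_{x_0}\Psi=A\Psi$, where the entries of the matrix $A$ are polynomials in the $(1-e^{-2\a})^{-1}$.

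Let $h=\max_{\a\in\Sigma^+}\a(x_0)$, and let $x$ be as in \eqref{eq:near}. Consider the points $\zeta_\a=-\a(x)/\a(x_0)$, $\a\in\Sigma^+$. By the pigeonhole principle there are a circle $|\zeta|=\varrho$ and a line $\Im\zeta=\theta$, with
\[
0\leq\theta\leq\delta/(2h)\leq\varrho\leq\delta/h,
\]
which stay at distance at least $\eta$ from all $\zeta_\a$, where $\eta>0$ does not depend on $x$. The line meets the circle. On both we have $|\a(x+\zeta x_0)|\geq\eta$ and $|\Im\a(x+\zeta x_0)|<2\delta<2$. Hence $A(x+\zeta x_0)$ is bounded there, uniformly in $x$.

Estimate \eqref{eq:far} applies at $\zeta=R+R_0+i\theta$. Gronwall's inequality, along the line and then around the circle, gives $|\Psi(x+\zeta x_0)|\leq C_RM_\l(\Re x)$ on the circle. The maximum principle for $\zeta\mapsto\psi_\l(x+\zeta x_0)$ yields \eqref{eq:near}. This contains the upper bound of the theorem.

For the lower bound, replace $q(x)$ by $0$ in \eqref{eq:series} and call the resulting exponential polynomial $\psi^0$. For real $x$ with $\tau(x)\geq R_0$, each derivative of $\psi_\l-\psi^0$ is $O(e^{-2\tau(x)}M_\l(x))$. Since $H_{\mu,0}(0)\neq0$, the operator $\sum_\sigma H_{\mu,\sigma}(0)\partial^\sigma$ is invertible on polynomials. Also, the jets of a polynomial can be prescribed at the finitely many points $\mu-\rho$. So for each $\mu$ and $\sigma$ there is a constant coefficient differential operator which maps $\psi^0$ to $e^{\mu-\rho}\partial^\sigma p_\mu$. Consequently, for some $N'$,
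\[
M_\l(x)\leq C\sum_{|\sigma|\leq N'}|\partial^\sigma\psi_\l(x)|+Ce^{-2\tau(x)}M_\l(x).
\]
If $\tau(x)\geq R_1$ with $R_1$ large, the last term can be absorbed, and
\begin{equation}\label{eq:low}
M_\l(x)\leq2C\sum_{|\sigma|\leq N'}|\partial^\sigma\psi_\l(x)|.
\end{equation}

Suppose that the lower bound of the theorem fails along a sequence $x_n\in\overline{\fa^+}$. By \eqref{eq:near}, the functions $f_n(y)=\psi_\l(x_n+y)/M_\l(x_n)$ are locally uniformly bounded on $T_\delta$. They tend to $0$ on a real ball. By Montel's theorem and the identity theorem, they tend to $0$ on $T_\delta$ together with all their derivatives. At $y=R_1x_0$ this contradicts \eqref{eq:low}.
\end{proof}

\section{Characterization of the bounded hypergeometric functions}

For $\l\in\acs$ and $1\leq j\leq l$, consider the condition
\begin{equation}\tag{B$_j$}
\text{for all }\mu\in W\l:\qquad
\begin{cases}
p_\mu=0&\text{if }\Re(\mu-\rho)(\omega_j)>0,\\
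\partial_{\omega_j}p_\mu=0&\text{if }\Re(\mu-\rho)(\omega_j)=0.
\end{cases}
\end{equation}

\begin{Thm}\label{thm:main}
Let $\Sigma$ be any root system, $m$ any regular complex multiplicity function and $\l\in\acs$. Then $\varphi_\l$ is bounded on $\fa$ if and only if \textup{(B$_j$)} holds for $j=1,\dots,l$. Each condition \textup{(B$_j$)} is independent of the admissible paths. The same statements hold for $\psi_\l$ and every $m\in\mathcal M$.
\end{Thm}
\begin{proof}
Let $p\neq0$ be a polynomial. The function $t\mapsto\sum_\sigma|\partial^\sigma p(t\omega_j)|$ is bounded below by a positive constant and has polynomial growth. It is bounded on $[0,\infty)$ exactly when every $\partial^\sigma p(t\omega_j)$ is constant in $t$, that is, when $\partial_{\omega_j}p=0$. So (B$_j$) says that $M_\l$ is bounded on the ray $[0,\infty)\,\omega_j$. By Theorem \ref{thm:growth}, this property depends only on $\psi_\l$, and it holds if $\psi_\l$ is bounded.

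Conversely, assume all (B$_j$), and write $x=\sum t_j\omega_j$ with $t_j\geq0$. If $p_\mu\neq0$, then $\Re(\mu-\rho)(\omega_j)\leq0$ for all $j$, and $p_\mu$ depends only on those $t_j$ for which the inequality is strict. Hence $M_\l$ is bounded on $\overline{\fa^+}$. Theorem \ref{thm:growth} and $W$-invariance show that $\psi_\l$ is bounded.
\end{proof}

To evaluate the criterion, we compare $\mu$ with its images under simple reflections.

\begin{Lemma}\label{lem:simple}
Let $\a\in\Pi$ and $\Re\mu_\a<0$. Let $d$ be the number of $n\in\N_0$ with $\mu_\a=n+k_{\a,n}$. For suitable admissible paths there is a polynomial $g$ such that
\[
p_\mu=Bg,\qquad p_{r_\a\mu}=\partial_\a^d(g\circ r_\a),
\]
where $B$ is the ordered product of the operators $I_\a$ and $\partial_\a$ belonging to the poles and zeros of $\mu$ with root $\a$.
\end{Lemma}
\begin{proof}
Start at a generic point of $U\cap-(\fa^*)^+$. Move with a velocity orthogonal to $\a$ and positive on the other simple roots, until all walls with root different from $\a$ have been crossed. Let $g$ be the polynomial obtained up to this time. The reflection $r_\a$ permutes $\Sigma_0^+\setminus\{\a\}$ and fixes the velocity. So the reflected segment produces $g\circ r_\a$ for $r_\a\mu$. Continue both paths with a velocity in $(\fa^*)^+$. It remains to note that $r_\a\mu$ has no pole and exactly $d$ zeros with root $\a$.
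\end{proof}

Call $\mu\in W\l$ an \emph{exponent} if $p_\mu\neq0$ for some admissible path. Say that $\nu$ is \emph{higher} than $\mu$ if $\Re(\nu-\mu)$ is a nonzero nonnegative combination of simple roots. An exponent is \emph{maximal} if no exponent is higher. For regular $m$ we have $\psi_\l\neq0$, so maximal exponents exist. If $\mu$ is maximal, then $p_\mu\neq0$ for every path, by Corollary \ref{cor:path}. Lemma \ref{lem:simple} therefore shows that a maximal exponent satisfies, for each $\a\in\Pi$,
\begin{equation}\label{eq:max}
\Re\mu_\a\geq0\qquad\text{or}\qquad\mu_\a=n+k_{\a,n}\ \text{ for some }n\in\N_0 .
\end{equation}

\begin{Cor}\label{cor:signs}
Let $m$ be regular.
\begin{enumerate}
\item[(a)] Suppose that $\Re(m_\a+2m_{2\a})>0$ and $\Re m_\a>-2$ for all $\a\in\Sigma_0$. Then $\varphi_\l$ is bounded if and only if $\Re\l$ lies in the convex hull $C(\Re\rho)$ of $W\Re\rho$.
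\item[(b)] Suppose that $\Re(m_\a+2m_{2\a})<0$ and $\Re m_{2\a}<1$ for all $\a\in\Sigma_0$. Then $\varphi_\l$ is bounded if and only if $\l\in W\rho$, in which case $\varphi_\l\equiv1$.
\item[(c)] Suppose that $im$ or $-im$ is a positive multiplicity function. Then $\varphi_\l$ is bounded if and only if $\l\in i\fa^*$ and $\l_\a\neq0$ for all $\a\in\Sigma$.
\end{enumerate}
\end{Cor}
\begin{proof}
(a) Here $\Re\rho\in(\fa^*)^+$. A point $\mu\in W\l$ with dominant real part has no zeros, so $p_\mu\neq0$ by Example \ref{ex:dom}. If $\varphi_\l$ is bounded, then $\Re(\rho-\mu)(\omega_j)\geq0$ for all $j$. For dominant $\Re\mu$ this is equivalent to $\Re\mu\in C(\Re\rho)$; see \cite[Ch.~IV, Lemma 8.3]{He}.

Conversely, let $\Re\l\in C(\Re\rho)$ and $\mu\in W\l$. Then $\Re(\mu-\rho)(\omega_j)\leq0$. If equality holds, $\Re\mu$ lies in the convex hull of $W_J\Re\rho$, where $J=\Pi\setminus\{\a_j\}$. So $\Re\mu_\a>0$ whenever $\a(\omega_j)>0$. Thus every pole of $\mu$ has a root with $\a(\omega_j)=0$, and $\partial_{\omega_j}$ commutes with all operators $O_i$ in Definition \ref{def:p}. Hence $\partial_{\omega_j}p_\mu=0$.

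(b) Let $\varphi_\l$ be bounded and let $\mu$ be a maximal exponent. For $\a\in\Pi$ we have $\Re\rho_\a<0$, and $\Re(n+k_{\a,n})>\Re\rho_\a$ for $n\geq1$. By \eqref{eq:max}, $\Re\mu_\a\geq\Re\rho_\a$, with equality only if $\mu_\a=\rho_\a$. So $\Re(\mu-\rho)$ is dominant. By Theorem \ref{thm:main} it is also a nonpositive combination of simple roots. It is therefore $0$, and $\mu=\rho$.

(c) Let $\varphi_\l$ be bounded. By \eqref{eq:max}, a maximal exponent has dominant real part. As $\Re\rho=0$, the argument in (b) gives $\Re\l=0$. Choose $\mu\in W\l$ so that $\Im\mu_\a\,\Im m_\a\geq0$ for all positive $\a$. Then $\mu$ has no zeros. The conditions (B$_j$) force $p_\mu$ to be constant, so Example \ref{ex:dom} gives $\mu_\a\neq0$ for all $\a$. Conversely, for such $\l$ no point of $W\l$ has a pole, and all $p_\mu$ are constant.
\end{proof}

For $m=0$ the function $\varphi_\l$ is the average of the $e^{w\l}$, and it is bounded exactly for $\l\in i\fa^*$. With Corollary \ref{cor:signs}, this covers every regular multiplicity in the types $A$, $D$ and $E$.

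\begin{Rem}
Part (a) contains the characterizations for positive and for standard multiplicities in \cite{NPP} and \cite{NP}. The inequality $|\varphi_\l|\leq1$ of \cite{NPP} does not extend to complex $m$. In type $A_1$, in the variable $t=\a(x)$, we have $\varphi_0''(0)=-m_\a^2/(4+4m_\a)$. This has positive real part for $m_\a=\frac12+2i$.
\end{Rem}

For $J\subset\Pi$, let $p^J_\mu$ be the polynomial attached to the root system $\Sigma_J$ and to the orthogonal projection of $\mu$ on its span, regarded as a function on $\fa$. It is formed from those poles and zeros of $\mu$ whose root lies in $\Sigma_J$. An admissible path which starts close enough to $0$ projects to an admissible path for $\Sigma_J$.

\begin{Lemma}\label{lem:levi}
If $m$ is regular, then $p^J_\mu\neq0$ for some $\mu\in W_J\l$.
\end{Lemma}
\begin{proof}
Suppose that all these polynomials vanish. By Corollary \ref{cor:path} for $\Sigma_J$, they vanish for all paths. Let $\nu\in\acs$ be generic among the vectors orthogonal to $J$. Each point of $W(\l+\nu)$ has the form $w(\mu+\nu)$, with $\mu\in W_J\l$ and $wJ\subset\Sigma^+$. Its poles and zeros are the pairs $(w\a,n)$, where $(\a,n)$ runs over the poles and zeros of $\mu$ with $\a\in\Sigma_J$. Transporting its path by $w^{-1}$ and projecting, we get $p_{w(\mu+\nu)}=p^J_\mu\circ w^{-1}=0$. Theorem \ref{thm:series} then gives $\psi_{\l+\nu}=0$, which contradicts regularity.
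\end{proof}

\begin{Cor}\label{cor:shape}
Let $m$ be regular. The set of $\l$ for which $\varphi_\l$ is bounded is a finite union of sets $\{\l\in L:\Re\l\in P\}$. Here $L$ is a complex affine subspace with finitely many hyperplanes removed, and $P$ is a bounded set defined by finitely many strict or weak linear inequalities.
\end{Cor}
\begin{proof}
Let $\varphi_\l$ be bounded, with $\Re\l$ dominant. Put $K=\max|k_{\a,n}|$. Suppose that $\Re\l_{\a_j}>3K$, and let $J=\Pi\setminus\{\a_j\}$. Then $\Re\mu_\a>K$ for $\mu\in W_J\l$ and $\a\in\Sigma_0^+\setminus\Sigma_J$. So $p_\mu=p_\mu^J$ for these $\mu$. Lemma \ref{lem:levi} and (B$_j$) give
\[
\Re\l_{\a_j}\leq\Re\l(\omega_j)\leq\Re\rho(\omega_j).
\]
Hence the real parts of all bounded parameters lie in a fixed cube.

Only finitely many of the hyperplanes $\l_\a+n=0$ and $\l_\a+n+k_{\a,n}=0$, with $\a\in\Sigma_0$ and $n\in\N_0$, meet the tube over this cube. Partition the tube according to which of them contain $\l$. On each part, the poles and zeros of every $w\l$ are constant, so the $p_{w\l}$ can be taken independent of $\l$. The conditions (B$_j$) then become linear inequalities in $\Re\l$.
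\end{proof}

\section{Root systems of type $BC$}

In this section the multiplicities may have real parts of both signs. Let $l\geq2$, let $e_1,\dots,e_l$ be an orthonormal basis of $\fa^*$, and let
\[
\Sigma^+=\{\tfrac12e_i\}\cup\{\tfrac12(e_i\pm e_j):i<j\}\cup\{e_i\},
\]
with multiplicities $m_{\rm s}$, $m_{\rm m}$, $m_{\rm l}$. The types $B_l$ and $C_l$ are the cases $m_{\rm l}=0$ and $m_{\rm s}=0$. Put
\[
k=\tfrac12m_{\rm m},\qquad a=\tfrac14m_{\rm s}+\tfrac12m_{\rm l},\qquad b=\tfrac14m_{\rm s}+\tfrac12 .
\]
Write $\l=\sum\l_ie_i$ and $\l_{-i}=-\l_i$, and likewise for $z$. Then $\rho_i=a+(l-i)k$ for $1\leq i\leq l$. We call the $2l$ numbers $\l_{\pm1},\dots,\l_{\pm l}$ the \emph{coordinates} of $\l$.

Let $\chi$ be the indicator function of $-\N_0$. For $s\in\C$ define
\begin{gather*}
Y(s)=\{i\in\{\pm1,\dots,\pm l\}:\l_i-s\in\N_0\},\qquad N(s)=|Y(s)|,\\
d_0(s)=N(s)-N(s+k)-\chi(s+a)-\chi(s+b),\\
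d(s)=d_0(s)-1+\chi(k)+\chi(2s+k).
\end{gather*}
A coordinate $s$ is \emph{active} if $d(s)\geq0$, with one further requirement: when $\chi(k)=0$ and $\chi(2s+k)=1$, the number $N(s)-N(1-s-k)$ must be odd.

We first relate these numbers to the operators $\cD_\mu$. Let $\mu\in W\l$ and $\mu_1=s$. Use an admissible path which starts close to $0$ and moves in the direction $e_1$ until it has crossed all walls whose root involves $e_1$. Then
\begin{equation}\label{eq:factor}
\cD_\mu=\cA_\mu\,\cD'_\mu,
\end{equation}
where $\cA_\mu$ belongs to this first segment and $\cD'_\mu$ is an operator for $\Sigma_J$, $J=\Pi\setminus\{\a_1\}$. The operator $\cD_\mu'$ commutes with $z_1$. The first segment contains $N(s)-1$ poles and $N(s)-1-d(s)$ zeros. So $\cA_\mu$ is homogeneous of degree $-d(s)$ in $(z,\e)$. Let $\Lambda_\mu(f)$ be the value of $\cA_\mu f$ at $z=0$, $\e=0$.

\begin{Lemma}\label{lem:edge}
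Suppose that $s+\N$ contains no active coordinate. If $s$ is active, then $\Lambda_\mu(z_1^{d(s)})\neq0$. If $s$ is not active, then $\Lambda_\mu=0$.
\end{Lemma}
\begin{proof}
We may assume that $\l=\mu$ and, by induction, that the lemma holds for the coordinates in $s+\N$. If $d(s)<0$, the assertion follows from homogeneity. So let $d(s)\geq0$. Put
\[
P_s(t)=\prod_{i\in Y(s)}(t-z_i),\qquad
Z_i=(2z_i+\e)^{\chi(\l_i+a)+\chi(\l_i+b)}\prod_{j\in Y(\l_i+k),\ j\neq\pm i}(z_i-z_j+\e).
\]
If $\l_i=\l_j$ and $i\neq j$, the reflection exchanging $z_i$ and $z_j$ fixes $\l$. Hence
\begin{equation}\label{eq:cong}
Z_i\ \text{ and }\ Z_j\ \text{ have the same nonzero restriction to }z_i=z_j .
\end{equation}
Call $R\in\C[z,\e][t]$ an \emph{$s$-numerator} if $Z_i$ divides $R(z_i)$ for all $i\in Y(s)$, and $R(z_i)=Z_i$ when $\l_i=s$. By its \emph{polar part} we mean the polar part at $t=0$ of $R/P_s$, after setting $z=0$ and $\e=0$.

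\smallskip
\emph{Step 1. Some $s$-numerator has polar part $\sum_{n\geq0}\Lambda_\mu(z_1^n)t^{-n-1}$.}
Apply the proof of Proposition \ref{prop:fold}(a),(b) to the ray $\g(0)+te_1$. The argument for (b) now applies to those zeros of $u\mu$ whose root involves $e_1$, since $\tilde\g_\a\to+\infty$ for these roots. If $(uz)_1=z_i$, the product of their factors is $Z_i$. Thus, for polynomials $h$ in one variable,
\[
\cA_\mu\big(h(z_1)\big)=\sum_{i\in Y(s)}G_i\,h(z_i),\qquad G_i\in Z_i\,\C[z,\e][1/\pi].
\]
The first coordinate of \eqref{eq:int} is positive as soon as one reflection is chosen, so that $(uz)_1\neq z_1$ in that case. Hence $G_1=Z_1/P_s'(z_1)$. Define $R$ by
\[
\frac{R(t)}{P_s(t)}=\sum_{i\in Y(s)}\frac{G_i}{t-z_i}=\sum_{n\geq0}\cA_\mu(z_1^n)\,t^{-n-1}.
\]
The last expression shows that $R$ has polynomial coefficients and the stated polar part. Moreover $Z_i$ divides $R(z_i)=G_iP_s'(z_i)$. If $\l_i=s$, the quotient is constant by homogeneity, and it equals $1$ by \eqref{eq:cong} and $R(z_1)=Z_1$.

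This step does not use the assumption $d(s)\geq0$. By induction, each coordinate $s'\in s+\N$ therefore has an $s'$-numerator $R_{s'}$ with polar part $0$.

\smallskip
\emph{Step 2. All $s$-numerators have the same polar part.}
We claim the following for $s'\in s+\N$: if $Z_i$ divides $R(z_i)$ for all $i\in Y(s')$, then $R/P_{s'}$ becomes a polynomial in $t$ at $z=0$, $\e=0$. This is clear if $Y(s')$ is empty, and we use descending induction on $s'$. We may suppose that $s'$ is a coordinate.

Let $H(t)$ be the Lagrange polynomial with $H(z_i)=R(z_i)/Z_i$ for $\l_i=s'$. By \eqref{eq:cong} the possible poles of its coefficients cancel, so $H\in\C[z,\e][t]$. Then
\[
R-HR_{s'}=\tilde R\,\prod_{\l_i=s'}(t-z_i)
\]
with $\tilde R\in\C[z,\e][t]$. As $Z_i$ is coprime to $\pi$, it divides $\tilde R(z_i)$ for $i\in Y(s'+1)$. Since $R/P_{s'}=HR_{s'}/P_{s'}+\tilde R/P_{s'+1}$, the claim follows. To finish this step, divide the difference of two $s$-numerators by $\prod_{\l_i=s}(t-z_i)$ and apply the claim with $s'=s+1$.

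\smallskip
\emph{Step 3. Explicit numerators.} Put
\[
T=\frac{(2t+\e)^{\chi(s+a)+\chi(s+b)}}{P_s(t)}\prod_{j\in Y(s+k)}(t-z_j+\e),\qquad
F_A=\prod_{j\in A}\frac{t-z_j+\e}{t-z_j}.
\]
Let $i\in Y(s)$. The factors of $Z_i$ occur among those of $P_sT$ at $t=z_i$, leaving out the indices $j=\pm i$. They exhaust these if $\l_i=s$. Furthermore,
\begin{equation}\label{eq:star}
\text{if }-i\notin Y(s+k),\text{ then no factor of $Z_i$ has its index $j$ in }-Y(s).
\end{equation}
Indeed, $\l_j-\l_i-k\in\N_0$ and $-\l_j-s\in\N_0$ would give $-\l_i-s-k\in\N_0$. We distinguish four cases.

(i) Let $\chi(k)=\chi(2s+k)=0$. Then $P_sT$ is an $s$-numerator. Its polar part is a nonzero multiple of $t^{-d(s)-1}$.

(ii) Let $\chi(k)=0$ and $\chi(2s+k)=1$. Put $s^*=1-s-k\in s+\N$ and $A=Y(s)\cap-Y(s+k)$. Then
\[
|A|=N(s)-N(s^*)=N(s+k)-N(s^*+k),
\]
so $d(s)=d_0(s)\leq d_0(s^*)$. If $d_0(s^*)$ were positive, the first coordinate $s'$ in $s^*+\N_0$ would have $d_0(s')>0$ and $\chi(2s'+k)=0$, and would be active. Hence $d(s)=0$, and $\Lambda_\mu$ is determined by $\Lambda_\mu(1)$. Set
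\[
\frac R{P_s}=\frac T{2t+\e}\Big(1-\prod_{j\in A}\frac{z_j-t}{t+z_j+\e}\Big).
\]
The bracket vanishes at $t=-\e/2$, so $R$ is a polynomial. The set $A$ contains all $i$ with $\l_i=s$, and for $i\in A$ we have $R(z_i)=(P_sT)(z_i)/(2z_i+\e)$. For the other $i\in Y(s)$, the divisibility by $Z_i$ follows from \eqref{eq:star}. So $R$ is an $s$-numerator. Its polar part is a nonzero multiple of $(1-(-1)^{|A|})/t$, which is nonzero exactly when $s$ is active.

In the remaining cases $\chi(k)=1$. Then $Y(s)\subset Y(s+k)$, so $T=VF_{Y(s)}$ with a polynomial $V$ of degree $-d_0(s)=\chi(2s+k)-d(s)$ in $t$.

(iii) Let $\chi(k)=1$ and $\chi(2s+k)=0$. Then $V=1$ and $d(s)=0$. The formula $R/P_s=(F_{Y(s)}-1)/\e$ defines an $s$-numerator with polar part $N(s)/t$.

(iv) Let $\chi(k)=\chi(2s+k)=1$, so that $2s\in\Z$ and $\deg V\leq1$. Put
\[
A=Y(s)\cap-Y(s),\qquad Q=\frac{F_{Y(s)\setminus A}\,(F_A-1)}{\e(2t+\e)}.
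\]
Pair $j$ with $-j$ in $A$ and use $(t+\e)^2-t^2=\e(2t+\e)$. This shows that $P_sQ$ is a polynomial divisible by $\prod_{j\in Y(s)\setminus A}(t-z_j+\e)$, and that $Q=|A|/(2t^2)$ at $z=0$, $\e=0$.

Suppose first that $Y(s+k)=Y(s)$. Then $A$ contains all $i$ with $\l_i=s$. Take $R/P_s=VQ$. For $i\in A$ we have
\begin{equation}\label{eq:val}
R(z_i)=\frac{(P_sT)(z_i)}{\e(2z_i+\e)},
\end{equation}
and \eqref{eq:star} applies to the other $i\in Y(s)$. So $R$ is an $s$-numerator, and its polar part is a nonzero multiple of $t^{-d(s)-1}$.

Otherwise $Y(s+k)=Y(s)\sqcup\{-j\}$ for one index $j$, and then $V=t+z_j+\e$ and $d(s)=0$. If $s>0$, then $j$ is the only index with $\l_j=s$. If $s\leq0$, then $\l_j\geq1-s$, and $A$ contains all $i$ with $\l_i=s$. In both cases $j\in Y(s)\setminus A$. Take
\[
R/P_s=(F_{Y(s)}-1)/\e-(t-z_j)Q .
\]
Then \eqref{eq:val} holds for $i\in A$, we have $R(z_j)=\prod_{i\in Y(s),\,i\neq j}(z_j-z_i+\e)$, and \eqref{eq:star} applies to the remaining $i$. So $R$ is an $s$-numerator. Its polar part is $(N(s)-|A|/2)/t\neq0$.

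In each case, Steps 1 and 2 give the assertion of the lemma.
\end{proof}

\begin{Thm}\label{thm:BC}
Let $m$ be a regular complex multiplicity function of type $BC_l$ with $\Re m_{\rm m}<0$. Then $\varphi_\l$ is bounded if and only if every active coordinate $s$ of $\l$ satisfies
\[
\Re s\leq\Re\big(a+(l-1)k\big),
\]
with $d(s)=0$ in case of equality.
\end{Thm}
\begin{proof}
We first show that the stated condition is equivalent to (B$_1$). Note that $\mu(\omega_1)=2\mu_1$.

If the condition fails, it fails for an active $s$ such that $s+\N$ contains no active coordinate. By Lemma \ref{lem:levi} there are $\mu\in W\l$ with $\mu_1=s$ and a homogeneous polynomial $f(z_2,\dots,z_l)$ with $\cD'_\mu f=1$. By \eqref{eq:factor} and Lemma \ref{lem:edge}, $\cD_\mu(z_1^{d(s)}f)$ is a nonzero constant. So $\partial_{\omega_1}^{d(s)}p_\mu\neq0$ by \eqref{eq:dual}, and (B$_1$) fails.

Suppose that the condition holds, and let $s=\mu_1$ satisfy $\Re s\geq\Re\rho_1$. Then Lemma \ref{lem:edge} applies. If $s$ is not active, we get $p_\mu=0$. If it is active, then $\Re s=\Re\rho_1$ and $d(s)=0$. In that case $\Lambda_\mu$ is a multiple of evaluation at $0$ and kills all multiples of $z_1$, so $\partial_{\omega_1}p_\mu=0$. Thus (B$_1$) holds.

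It remains to show that (B$_1$) implies every (B$_j$). Let $\mu$ be a maximal exponent. By \eqref{eq:max} and $\Re k<0$, we have $\Re(\mu_i-\mu_{i+1})\geq\Re k=\Re(\rho_i-\rho_{i+1})$ for $i<l$. Hence
\[
0\geq\Re(\mu_1-\rho_1)\geq\dots\geq\Re(\mu_l-\rho_l).
\]
Since $\mu(\omega_j)=2(\mu_1+\dots+\mu_j)$, it follows that
\begin{equation}\label{eq:ineq}
\Re(\mu-\rho)(\omega_j)\leq0\qquad\text{for all $j$ and all exponents }\mu .
\end{equation}

Suppose that $j\geq2$ is the least index for which (B$_j$) fails. Let $X$ be the set of $\mu\in W\l$ such that $\Re(\mu-\rho)(\omega_j)=0$ and $\partial_{\omega_j}p_\mu\neq0$ for some path. By \eqref{eq:ineq}, $X$ is not empty. Choose $\mu\in X$ with no higher element in $X$. By \eqref{eq:ineq} and Corollary \ref{cor:path}, we have $\partial_{\omega_j}p_\mu\neq0$ for every path.

For $i<j$, the operators $I_{\a_i}$, $\partial_{\a_i}$ and $r_{\a_i}$ commute with $\partial_{\omega_j}$. If $\Re\mu_{\a_i}<\Re k$, Lemma \ref{lem:simple} would put the higher point $r_{\a_i}\mu$ in $X$. So the numbers $\Re(\mu_i-\rho_i)$, $i\leq j$, are nonincreasing. The first is $\leq0$ and their sum is $0$, so they all vanish. The minimality of $j$ now gives
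\begin{equation}\label{eq:flat}
\partial_{\omega_i}p_\mu=0\qquad(i<j)
\end{equation}
for every path.

Apply Lemma \ref{lem:simple} with $\a=\a_{j-1}$, for which $\Re\mu_\a=\Re k<0$. Here $g\neq0$. The point $r_\a\mu$ violates \eqref{eq:ineq} at $\omega_{j-1}$, so $p_{r_\a\mu}=0$. This forces $\mu_\a=k$ and $\partial_\a g=0$. The only possible pole and zero of $\mu$ with root $\a$ are then $(\a,-k)$ and $(\a,-2k)$. If the pole is present, so is the zero, and the pole comes first. Thus $B$ is $1$, $\partial_\a$ or $\partial_\a I_\a$, and $p_\mu$ is $g$, $0$ or $2g$. Hence $\partial_\a p_\mu=0$. But $\omega_j$ is a linear combination of $h_\a,\omega_1,\dots,\omega_{j-1}$. So \eqref{eq:flat} gives $\partial_{\omega_j}p_\mu=0$, a contradiction.
\end{proof}

\begin{Ex}[The rank-two case]
Let $l=2$, and let $m$ be real and regular with $k<0$ irrational. If no point of $W\l$ has a pole or a zero, then $\varphi_\l$ is bounded exactly when $|\Re\l_1|,|\Re\l_2|\leq a+k$. Now let
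\[
\l=\Big(t+\frac{k+n}2,\ t-\frac{k+n}2\Big),\qquad n\in\N_0,\ t\in\C\setminus\R .
\]
The active coordinates are $\l_1$ and $-\l_2$, both with $d=0$. So $\varphi_\l$ is bounded exactly when $|\Re t|\leq a+(k-n)/2$. For $-k/2<a<-k$, the bounded parameters therefore form an infinite set with empty interior. In particular they do not form a tube over any subset of $\fa^*$.
\end{Ex}

\end{document}
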